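\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dfemph}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\MFW}{MFW}
\DeclareMathOperator{\br}{b}

\title{Positive Braids and Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franks and Williams conjectured that the HOMFLYPT polynomial computes the braid index of every positive braid closure, and Morton and Short found a counterexample.
We show that recognizing the positive braid knots for which the conjectured equality holds is NP-hard.
To any Boolean formula we attach a positive braid of minimal index, closing to a knot, whose Morton--Franks--Williams bound is sharp exactly when the formula is satisfiable.
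We also realize every coefficient of a positive braid in the Hecke algebra as a single structure constant.
It follows that two existence problems are NP-complete: for three flags in given relative positions, and for an oriented normal ruling of a Legendrian knot.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $L$ be an oriented link.
Its \dfemph{braid index} $\br(L)$ is the least number of strands in a braid with closure $L$.
Its HOMFLYPT polynomial $P(L) \in \ZZ[v^{\pm 1}, z^{\pm 1}]$ is determined by $v^{-1}P(L_+) - vP(L_-) = zP(L_0)$ and $P(\text{unknot}) = 1$.
Morton \cite{morton} and Franks--Williams \cite{fw} proved that
\begin{equation}\label{eq:mfw}
\MFW(L) := \tfrac{1}{2}\bigl(\max\deg_v P(L) - \min\deg_v P(L)\bigr) + 1 \leq \br(L).
\end{equation}
Franks--Williams showed that equality holds for closures of positive braids that contain a full twist, and conjectured it for closures of all positive braids.
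Morton--Short disproved the conjecture with a cable of the trefoil \cite{ms_cable}.

This leaves the problem of recognizing the positive braids for which \eqref{eq:mfw} is sharp.
Further counterexamples were found by Stoimenow \cite{stoimenow} and Nakamura \cite{nakamura}.
Gonz\'alez-Meneses--Manch\'on \cite{gm} characterized the positive $n$-strand braids with $\MFW = n$ by a list of moves that generates them, and Alekseev \cite{alekseev} treated general positive diagrams.
These results do not provide a test that runs in polynomial time.

We show that there is no such test unless $\mathrm{P} = \mathrm{NP}$.
Our construction gives hardness results for:
\begin{enumerate}
\item The equality in \eqref{eq:mfw}, for positive braid knots.
\item The nonvanishing of structure constants of the Hecke algebra of $S_n$.
\item The existence of rulings and augmentations of Legendrian knots.
\end{enumerate}

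\subsection{The Franks--Williams Equality}

Let $s_1, \ldots, s_{n-1}$ be the simple transpositions of $S_n$.
A \dfemph{word} in these letters defines a positive braid on $n$ strands, and we refer to the closure of the braid as the closure of the word.
A \dfemph{formula} is a conjunction of nonempty clauses, each a disjunction of Boolean variables and their negations.

\begin{thm}\label{thm:main}
From any formula $F$, one can compute in polynomial time an integer $n$ and a word on $n$ strands whose closure $K_F$ has these properties:
\begin{enumerate}
\item $K_F$ is a knot.
\item $\br(K_F) = n$.
\item $\MFW(K_F) = n$ if and only if $F$ is satisfiable.
\end{enumerate}
\end{thm}

Thus every unsatisfiable formula yields a counterexample to the Franks--Williams conjecture.
Part (2) ensures that the failure of sharpness belongs to the knot, and does not come from a wasteful choice of braid.
We prove it by showing that \eqref{eq:mfw} is always sharp on a suitable $2$-cable of $K_F$.
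Informally, the cable allows each variable of $F$ to be half true and half false.

\begin{cor}\label{cor:np}
It is NP-complete to decide whether the closure $L$ of a given word on $n$ strands satisfies $\MFW(L) = n$.
For any fixed $\epsilon > 0$, it is NP-hard to distinguish
\[
\MFW(L) = \br(L)
\quad\text{from}\quad
\MFW(L) \leq \br(L) - \br(L)^{1 - \epsilon},
\]
even under the promise that $L$ is a knot and $\br(L) = n$.
\end{cor}

\begin{rem}
Computing all of $P(L)$ is \#P-hard by Jaeger--Vertigan--Welsh \cite{jvw}, but this does not bear on the vanishing of its extreme coefficients.
For braids on a fixed number of strands, $P(L)$ can be computed in polynomial time \cite{ms_calc}, so $n$ must grow in Corollary \ref{cor:np}.

Two of our tools have older sources.
The use of $2$-cables to bound the braid index is due to Morton--Short \cite{ms_cable}.
The encoding of a truth value by a choice between two lanes, with each clause needing a vacant lane, follows the work of Even--Itai--Shamir on integral multicommodity flows \cite{eis}.

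Our results concern the sharpness of \eqref{eq:mfw}.
We do not determine the complexity of computing the braid index itself on positive braids.
\end{rem}

\subsection{Structure Constants}

Let $H_n$ be the Hecke algebra of $S_n$ over $\ZZ[z]$.
We use the standard basis $(T_w)_{w \in S_n}$, normalized so that $T_s^2 = 1 + zT_s$ for simple $s$.
For a word $\vec{s}$, let $T_{\vec{s}}$ be the product of the corresponding elements $T_s$.
We write $[T_y]h$ for the coefficient of $T_y$ in $h \in H_n$.

Let $\gamma_{n, \ell} \in S_{n + \ell}$ be the rotation with one-line notation $(n + 1, \ldots, n + \ell, 1, \ldots, n)$.
Multiplication by this one element simulates multiplication by any word of length $\ell$.

\begin{thm}\label{thm:rotation}
Let $\vec{s}$ be a word of length $\ell$ on $n$ strands, and let $x, y \in S_n$.
Then one can compute in polynomial time elements $X, Y \in S_{n + \ell}$ such that
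\[
[T_Y]\, T_X T_{\gamma_{n, \ell}} = z^\ell\, [T_y]\, T_x T_{\vec{s}}.
\]
\end{thm}

Fix any field, and let $B \subseteq \mathrm{GL}_n$ be the group of upper-triangular matrices over it.
The coefficient $[T_y]T_xT_w$ is nonzero if and only if $ByB \subseteq BxB \cdot BwB$.
Equivalently, there are complete flags $F_1, F_2, F_3$ such that the pairs $(F_1, F_2)$, $(F_2, F_3)$, $(F_1, F_3)$ have relative positions $x$, $w$, $y$.

\begin{cor}\label{cor:flags}
Given $x, w, y \in S_n$ in one-line notation, it is NP-complete to decide whether $[T_y]T_xT_w \neq 0$, even when $w$ is required to be a rotation.
The problem of deciding whether $\MFW = n$ remains NP-complete for products of three positive permutation braids.
\end{cor}

\subsection{Rulings}

A front diagram of a Legendrian knot may carry \dfemph{normal rulings}, certain pairings of its strands that change only at crossings and cusps.
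A ruling is \dfemph{oriented}, or $2$-graded, if it switches only at positive crossings.
We follow the definitions in \cite{rutherford}.
By work of Fuchs, Fuchs--Ishkhanov, and Sabloff \cite{fuchs, fi, sabloff}, an oriented normal ruling exists if and only if the Chekanov--Eliashberg algebra has a $2$-graded augmentation over $\ZZ/2$.

\begin{cor}\label{cor:rulings}
It is NP-complete to decide whether a given front of a Legendrian knot admits an oriented normal ruling, or equivalently, whether the knot admits a $2$-graded augmentation over $\ZZ/2$.
\end{cor}

\section{The Hecke Algebra}\label{sec:hecke}

\subsection{}

This section translates the condition $\MFW = n$ into a reachability problem for sequences of integers.
We identify a permutation with its one-line notation, so that right multiplication by $s_i$ swaps the entries in positions $i$ and $i + 1$.

\subsection{Runs}

A \dfemph{state} is a sequence $a = (a_1, \ldots, a_n)$ of integers, not necessarily distinct.
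The letter $s_i$ may act on a state in up to two ways:
\begin{itemize}
\item A \dfemph{pass} swaps $a_i$ and $a_{i + 1}$. It is always allowed.
\item A \dfemph{bounce} leaves $a$ unchanged. It is allowed only when $a_i > a_{i + 1}$.
\end{itemize}
A \dfemph{run} of a word $\vec{s}$ from $a$ to $b$ is a choice of an allowed move at each letter, read from left to right, that takes $a$ to $b$.

The multiplication rule in $H_n$ says that $T_wT_{s_i} = T_{ws_i}$ if $w(i) < w(i + 1)$, and that $T_wT_{s_i} = T_{ws_i} + zT_w$ otherwise.
Hence for all $x, y \in S_n$,
\begin{equation}\label{eq:runs}
[T_y]\, T_xT_{\vec{s}} = \sum_{\substack{\text{runs of $\vec{s}$} \\ \text{from $x$ to $y$}}} z^{\text{number of bounces}}.
\end{equation}
Runs between permutations are the distinguished subexpressions of Deodhar \cite{deodhar}.
See also Kawanaka \cite{kawanaka}.

\begin{lem}\label{lem:square}
From any state $a$, the word $s_is_i$ has a run that ends at $a$, and a run that ends at $a$ with the entries $a_i$, $a_{i + 1}$ swapped.
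\end{lem}

\begin{proof}
Two passes give the first run, and also the second if $a_i = a_{i + 1}$.
If $a_i > a_{i + 1}$, then bounce and pass.
If $a_i < a_{i + 1}$, then pass and bounce.
\end{proof}

\subsection{The Markov Trace}\label{subsec:markov}

Let $\tau(h) = [T_e]h$, where $e$ is the identity.
It is standard that $\tau(T_xT_{y^{-1}})$ equals $1$ for $x = y$ and $0$ otherwise.
Thus
\begin{equation}\label{eq:dual}
\tau(hT_{y^{-1}}) = [T_y]h.
\end{equation}

By Ocneanu's theorem \cite{jones}, there are traces $\mu_n : H_n \to \ZZ[z^{\pm 1}][v^2]$ such that $\mu_1(1) = 1$ and, for $h \in H_{n}$,
\[
\mu_{n + 1}(hT_{s_n}) = \mu_n(h)
\quad\text{and}\quad
\mu_{n + 1}(h) = \frac{1 - v^2}{z}\, \mu_n(h).
\]
If $\beta$ is an $n$-strand braid of writhe $\ell$, then its closure has HOMFLYPT polynomial $v^{\ell - n + 1}\mu_n(\beta)$.
The following criterion is known; see \cite{kalman_inner, gm}.

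\begin{prop}\label{prop:sharp}
Let $L$ be the closure of a word $\vec{s}$ on $n$ strands.
Then $\MFW(L) = n$ if and only if $\tau(T_{\vec{s}}) \neq 0$.
\end{prop}

\begin{proof}
We claim that for all $h \in H_n$,
\begin{equation}\label{eq:top}
\mu_n(h) = (-z)^{1 - n}\tau(h)\, v^{2n - 2} + (\text{terms of lower degree in $v$}).
\end{equation}
It suffices to take $h = T_w$ and induct on $n$.
If $w \in S_{n - 1}$, then the claim follows from the second identity above.
Otherwise, $T_w = h_1T_{s_{n - 1}}h_2$ with $h_1, h_2 \in H_{n - 1}$, so $\mu_n(T_w) = \mu_{n - 1}(h_2h_1)$ has degree at most $2n - 4$.

For a positive diagram with $\ell$ crossings and $n$ Seifert circles, the least $v$-degree in the HOMFLYPT polynomial is exactly $\ell - n + 1$ \cite{cromwell}.
So $\mu_n(T_{\vec{s}})$ has a nonzero term of degree zero in $v$, and the proposition follows from \eqref{eq:top}.
\end{proof}

\subsection{Repeated Entries}\label{subsec:colors}

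Let $a, b$ be states that are rearrangements of one another, and let $\kappa : \{1, \ldots, n\} \to \ZZ$ be their weakly increasing rearrangement.
Let $J$ be the set of $s_i$ with $\kappa(i) = \kappa(i + 1)$, and let $W_J \subseteq S_n$ be the subgroup it generates.
There is a unique permutation $x_a$ such that
\[
\kappa \circ x_a = a
\quad\text{and}\quad
x_a(i) > x_a(j) \text{ whenever $i < j$ and $a_i = a_j$}.
\]
It is the longest element of the coset $W_Jx_a$.
Define $x_b$ in the same way.

\begin{lem}\label{lem:colors}
Let $\vec{s}$ be any word, and let $\vec{u}$ be any word in $J$.
Then $\vec{s}$ has a run from $a$ to $b$ if and only if
\[
\tau(T_{\vec{u}}\, T_{x_a} T_{\vec{s}}\, T_{x_b^{-1}}) \neq 0.
\]
\end{lem}

\begin{proof}
The product $T_{\vec{u}}T_{x_a}$ is a combination of elements $T_x$ with $x \in W_Jx_a$, whose coefficients are polynomials in $z$ with nonnegative coefficients.
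The term $T_{x_a}$ occurs, because each element of $J$ is a left descent of $x_a$.
In particular, no cancellation occurs when we expand the trace using \eqref{eq:runs} and \eqref{eq:dual}.

If the trace is nonzero, then $\vec{s}$ has a run from some $x \in W_Jx_a$ to $x_b$.
Apply $\kappa$ to every entry.
Passes remain passes.
A bounce either remains a bounce or involves two equal entries, in which case we treat it as a pass.
The result is a run from $a$ to $b$.

Conversely, take a run from $a$ to $b$, and replace each of its states $c$ by $x_c$.
A move on unequal entries lifts to a move of the same kind.
A pass on equal entries lifts to a bounce, since the corresponding entries of $x_c$ decrease.
The result is a run from $x_a$ to $x_b$, so the trace is nonzero.
\end{proof}

\subsection{Sweeps}\label{subsec:sweeps}

Fix $R, M \geq 1$.
For $1 \leq j \leq M$, the \dfemph{$j$th sweep} is the following word on $R + M$ strands:
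\[
s_{j + R - 1} \cdots s_{j + 1}s_j.
\]
Suppose that we apply the $M$ sweeps in order.
Before the $j$th sweep, we call position $j + \rho - 1$ \dfemph{row $\rho$}, for $1 \leq \rho \leq R$, and we call position $j + R$ the \dfemph{carrier}.
We let these names trade places at each letter of the sweep, whichever move is chosen.
So the carrier meets rows $R, R - 1, \ldots, 1$ in that order, and meets row $\rho$ at the letter $s_{j + \rho - 1}$.

In this language, a pass lets the row and the carrier keep their entries.
A bounce exchanges their entries, and is allowed only when the entry of the row is the larger one.
We say that there is a \dfemph{gate} at row $\rho$ of a sweep if we replace the letter for that meeting with two copies of itself, still trading the names once.
By Lemma \ref{lem:square}, the entries may be kept or exchanged at a gate regardless of their values.

No earlier sweep touches position $R + j$, and no later sweep touches position $j$.
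Hence, in a run from $a$ to $b$, the $j$th carrier starts with $a_{R + j}$ and ends with $b_j$.

\section{From Formulas to Words}\label{sec:formulas}

\subsection{}

Here we encode satisfiability as the existence of a run between two states with entries in $\{0, 1, 2\}$.

\subsection{Normalization}

We say that a formula is \dfemph{normalized} if:
\begin{enumerate}
\item Each clause involves at least two distinct variables.
\item Each clause is \dfemph{positive}, having no negated variables, or \dfemph{negative}, having only negated variables.
\item The negative clauses are listed before the positive clauses.
\end{enumerate}
Any formula can be normalized in polynomial time without changing whether it is satisfiable.
For each variable $u$, introduce a variable $u'$, replace every occurrence of $\bar{u}$ with $u'$, and add the clause $\bar{u} \vee \bar{u}'$.
Then introduce variables $t, t'$ and the clause $\bar{t} \vee \bar{t}'$, and replace each clause that consists of a single variable $u$ with the two clauses $u \vee t$ and $u \vee t'$.
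Finally, reorder the clauses.

\emph{From now on, $F$ is a normalized formula with variables $u_1, \ldots, u_r$ and clauses $C_1, \ldots, C_m$.}

\subsection{The Word of a Formula}

Take $R = 2r$ and $M = 2m$ in \S\ref{subsec:sweeps}.
We attach the literal $u_i$ to row $2i - 1$ and the literal $\bar{u}_i$ to row $2i$.
Let $\vec{c}_k$ be the concatenation of two words:
\begin{itemize}
\item The $(2k - 1)$th sweep, with gates at the rows of the literals of $C_k$.
\item The $2k$th sweep, with no gates.
\end{itemize}
Let $\vec{g}_j = s_{j + 1}^2 s_{j + 3}^2 \cdots s_{j + 2r - 1}^2$, where exponents denote repetition.
We set
\begin{equation}\label{eq:word}
\vec{s}_F = \vec{g}_0\, \vec{c}_1 \cdots \vec{c}_m\, \vec{g}_{2m},
\qquad
a = (0, 1)^r\, (2, 1)^m,
\qquad
b = (1, 2)^m\, (0, 1)^r.
\end{equation}
The words $\vec{g}_0$ and $\vec{g}_{2m}$ act only within the pairs of rows $\{2i - 1, 2i\}$, and can reorder each pair at will.
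The odd carriers must start with $2$ and end with $1$.
The even carriers must start with $1$ and end with $2$.

We say that the rows \dfemph{display} a truth assignment if the rows of its true literals hold $1$ and the rows of its false literals hold $0$.

\begin{ex}
For $F = (\bar{u}_1 \vee \bar{u}_2) \wedge (u_1 \vee u_2)$, we have $a = 01012121$ and $b = 12120101$, and
\[
\vec{s}_F = s_1^2s_3^2 \cdot s_4^2s_3s_2^2s_1 \cdot s_5s_4s_3s_2 \cdot s_6s_5^2s_4s_3^2 \cdot s_7s_6s_5s_4 \cdot s_5^2s_7^2.
\]
\end{ex}

\begin{lem}\label{lem:clause}
Suppose that the rows display an assignment satisfying $C_k$.
Then $\vec{c}_k$ has a run in which the first carrier goes from $2$ to $1$, the second goes from $1$ to $2$, and the rows end by displaying the same assignment.
\end{lem}

\begin{proof}
Let $\rho$ be the row of a true literal of $C_k$.
The first carrier uses the gate at row $\rho$ to exchange its $2$ for the $1$ held there.
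The second carrier bounces at row $\rho$, which is allowed since $2 > 1$.
At all other meetings, the entries are kept.
\end{proof}

\begin{prop}\label{prop:sat}
The word $\vec{s}_F$ has a run from $a$ to $b$ if and only if $F$ is satisfiable.
\end{prop}

\begin{proof}
Given a satisfying assignment, use $\vec{g}_0$ to display it, apply Lemma \ref{lem:clause} to each clause, and use $\vec{g}_{2m}$ to return the rows to $(0, 1)^r$.

Conversely, fix a run from $a$ to $b$.
Between sweeps, let $N_i$ be the number of zeros in rows $1, \ldots, 2i$.
No carrier starts or ends with $0$.
Therefore, a sweep raises $N_i$ by one if its carrier holds $0$ on arriving at row $2i$, and otherwise preserves $N_i$.
But $N_i = i$ both before the first sweep and after the last.
So no carrier ever holds $0$ on entering or leaving a pair of rows $\{2i - 1, 2i\}$.

It follows that, between sweeps, each pair holds exactly one $0$.
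This defines an assignment $\xi_j$ after the $j$th sweep, for $0 \leq j \leq 2m$:
A literal is true when its row is nonzero.
Moreover, a $0$ in row $2i - 1$ stays there, since a carrier that took it would leave the pair holding $0$.
Thus, as $j$ grows, a variable may change from true to false, but never from false to true.

Now consider the $(2k - 1)$th carrier, which starts with $2$ and ends with $1$.
Let $\rho$ be the first row at which its entry changes.
No entry exceeds $2$, so this change must occur at a gate.
Hence $\rho$ is the row of a literal of $C_k$, and it holds $2$ at the end of the sweep.
So $\xi_{2k - 1}$ satisfies $C_k$.

Let $p$ be the number of negative clauses.
If $k \leq p$, then $C_k$ is negative, so it is satisfied by every assignment after $\xi_{2k - 1}$.
If $k > p$, then $C_k$ is positive, so it is satisfied by every assignment before $\xi_{2k - 1}$.
We conclude that $\xi_{2p}$ satisfies $F$.
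\end{proof}

\begin{rem}
The use of three values cannot be avoided unless $\mathrm{P} = \mathrm{NP}$.
Suppose that the entries lie in $\{0, 1\}$.
Give each segment of the wiring diagram capacity one.
At each crossing, connect the left input to both outputs, and the right input to the left output only.
Then the $1$'s in a run form an integral flow, and every integral flow with the required boundary values arises from a run.
So the existence of a run is a maximum-flow problem.
\end{rem}

\section{Knots and Cables}\label{sec:knots}

\subsection{}

We now prove Theorem \ref{thm:main} and Corollary \ref{cor:np}.
The freedom to choose $\vec{u}$ in Lemma \ref{lem:colors} will let us make the closure connected.

\subsection{Closing to a Knot}\label{subsec:knot}

Let $n = 2r + 2m + 3$.
Append $(0, 1, 2)$ to both of the states in \eqref{eq:word}, and continue to call them $a$ and $b$.
Let
\[
\vec{s} = \vec{s}_F\, s_{n - 2}^3 s_{n - 1}^3.
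\]
The new letters act only on the last three positions, which $\vec{s}_F$ does not touch.
They have a run from $(0, 1, 2)$ to itself, given by pass, bounce, pass on each cube.
So Proposition \ref{prop:sat} remains true for $\vec{s}$.

Define $\kappa$, $J$, $x_a$, $x_b$ as in \S\ref{subsec:colors}.
Let $\sigma \in S_n$ be the product of the letters of $\vec{s}$, and let $\pi = x_a\sigma x_b^{-1}$.

\begin{lem}\label{lem:cycle}
One can find in polynomial time an element $u \in W_J$ such that $u\pi$ is an $n$-cycle.
\end{lem}

\begin{proof}
For any position $i$, the permutation $\pi$ sends $x_b(i)$, which lies in the fiber of $\kappa$ over $b_i$, into the fiber over $a_{\sigma(i)}$.
On the last three positions, the pairs $(b_i, a_{\sigma(i)})$ are $(0, 1)$, $(1, 2)$, $(2, 0)$.
Since $W_J$ is transitive on each of the three fibers of $\kappa$, the group generated by $W_J$ and $\pi$ is transitive on $\{1, \ldots, n\}$.

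Start from $u = e$, and suppose that $u\pi$ has more than one cycle.
By transitivity, its cycles cannot all be stable under $W_J$.
So two of them meet the same fiber of $\kappa$, and we can merge them by multiplying $u$ on the left by a transposition in $W_J$.
After fewer than $n$ steps, one cycle remains.
\end{proof}

Choose reduced words $\vec{u}$, $\vec{x}$, $\vec{y}$ for $u$, $x_a$, $x_b^{-1}$.
We define $K_F$ to be the closure of
\begin{equation}\label{eq:final}
\vec{w}_F = \vec{u}\, \vec{x}\, \vec{s}\, \vec{y}.
\end{equation}
This word has length $O(n^2)$ and is computable in polynomial time.
Its permutation is $u\pi$, which gives part (1) of Theorem \ref{thm:main}.
Part (3) follows by combining Proposition \ref{prop:sharp}, Lemma \ref{lem:colors}, and Proposition \ref{prop:sat}.

\subsection{Doubles}

For a word $\vec{w}$ on $n$ strands, let $D(\vec{w})$ be the word on $2n$ strands formed by replacing each letter $s_i$ with the block
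\[
s_{2i}\, s_{2i - 1}s_{2i + 1}\, s_{2i}.
\]
A \dfemph{twisted double} of $\vec{w}$ is a word formed from $D(\vec{w})$ by inserting letters of odd index between the blocks, or at either end.

\begin{lem}\label{lem:cable}
Suppose that the closure of $\vec{w}$ is a knot $K$, and that some twisted double $\vec{w}^\ast$ satisfies $\tau(T_{\vec{w}^\ast}) \neq 0$.
Then $\br(K) = n$.
\end{lem}

\begin{proof}
The word $D(\vec{w})$ replaces each strand with two parallel strands, and each inserted letter adds a half twist to such a pair.
So the closure $L$ of $\vec{w}^\ast$ is the $(2, k)$-cable link of $K$ for some integer $k$.
The same link can be obtained from any braid representing $K$, by doubling its strands and inserting a suitable positive or negative number of half twists.
Hence $\br(L) \leq 2\br(K)$.
By Proposition \ref{prop:sharp} and \eqref{eq:mfw},
\[
2n = \MFW(L) \leq \br(L) \leq 2\br(K) \leq 2n. \qedhere
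\]
\end{proof}

We view a state of length $2n$ as two states of length $n$, its \dfemph{layers}, formed by the entries in the odd and the even positions.
Let $D(a)$ be the state whose layers both equal $a$.

\begin{lem}\label{lem:layers}
Given an allowed move of $s_i$ on each layer, the block $D(s_i)$ has a run that performs both.
The word $\vec{f} = s_1^2s_3^2 \cdots s_{2n - 1}^2$ has a run that exchanges the two layers at any prescribed set of positions.
\end{lem}

\begin{proof}
The block acts on four consecutive entries $(p_1, p_2, q_1, q_2)$, where the subscripts record the layers.
A pass at the first letter gives $(p_1, q_1, p_2, q_2)$.
The two middle letters then perform the given moves on $(p_1, q_1)$ and $(p_2, q_2)$.
A pass at the last letter interleaves the layers again.
The second claim follows from Lemma \ref{lem:square}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}

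Let $\vec{s}^{\,\ast}$ be formed from $D(\vec{s})$ by inserting $\vec{f}$ before each of the subwords $D(\vec{c}_k)$.

\begin{prop}\label{prop:half}
The word $\vec{s}^{\,\ast}$ has a run from $D(a)$ to $D(b)$, whether or not $F$ is satisfiable.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:layers} throughout.
First use $D(\vec{g}_0)$ to display some assignment $\xi$ in one layer and its complement $\bar{\xi}$ in the other.
Exchanging the layers at both rows of a variable reverses the value of that variable in both layers.
So at each copy of $\vec{f}$, we can replace $(\xi, \bar{\xi})$ with any other complementary pair.

The clause $C_k$ contains literals on two distinct variables.
At the copy of $\vec{f}$ that precedes $D(\vec{c}_k)$, choose $\xi$ to make one of these literals true and the other false.
Then $\xi$ and $\bar{\xi}$ both satisfy $C_k$, and Lemma \ref{lem:clause} applies to each layer.

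After the last clause, use $D(\vec{g}_{2m})$ to return the rows of each layer to $(0, 1)^r$.
On the last three positions, use the run from \S\ref{subsec:knot} in each layer.
\end{proof}

Let $\vec{o} = s_1s_3 \cdots s_{2n - 1}$, and consider this twisted double of \eqref{eq:final}:
\[
\vec{w}^\ast = D(\vec{u}) \cdot D(\vec{x})\,\vec{o} \cdot \vec{s}^{\,\ast} \cdot \vec{o}\, D(\vec{y}).
\]
The product of $D(\vec{x})\,\vec{o}$ sends $2i - 1 \mapsto 2x_a(i)$ and $2i \mapsto 2x_a(i) - 1$.
This permutation is $x_{D(a)}$.
If $x_a$ has $d$ inversions, then it has $4d + n$ inversions, so $D(\vec{x})\,\vec{o}$ is reduced.
In the same way, $\vec{o}\, D(\vec{y})$ is a reduced word for $x_{D(b)}^{-1}$.
Finally, every letter of $D(\vec{u})$ fixes the weakly increasing rearrangement of $D(a)$.

Therefore, Lemma \ref{lem:colors} and Proposition \ref{prop:half} give $\tau(T_{\vec{w}^\ast}) \neq 0$.
By Lemma \ref{lem:cable}, $\br(K_F) = n$.
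This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:np}}

By Proposition \ref{prop:sharp} and \eqref{eq:runs}, we have $\MFW(L) = n$ if and only if the word has a run from $e$ to $e$.
A run can be checked in polynomial time, so the problem lies in NP.
Theorem \ref{thm:main} reduces satisfiability to it, so it is NP-hard by the Cook--Levin theorem.

Fix an integer $k \geq 1/\epsilon$.
Given $F$, let $n$ be as in Theorem \ref{thm:main}, and let $L$ be the connected sum of $t = n^k$ copies of $K_F$.
Then $L$ is the closure of a word on $N = t(n - 1) + 1$ strands, built from copies of $\vec{w}_F$ in which consecutive copies share one strand.

Under connected sum, $\br - 1$ is additive by Birman--Menasco \cite{bm}, and $\MFW - 1$ is additive because $P$ is multiplicative.
So $\br(L) = N$, and $\br(L) - \MFW(L)$ is zero if $F$ is satisfiable and at least $t$ otherwise.
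It remains to note that $N^{1 - \epsilon} \leq n^{(k + 1)(1 - \epsilon)} \leq t$.

\section{Structure Constants}\label{sec:constants}

\subsection{}

We turn to Theorem \ref{thm:rotation}.
Take $R = n$ and $M = \ell$ in \S\ref{subsec:sweeps}.
The concatenation of the $\ell$ sweeps, with no gates, is a reduced word $\vec{\gamma}$ for $\gamma_{n, \ell}$.
We will choose the initial and final entries of the carriers so that the $j$th sweep acts on the \emph{relative order} of the entries in the rows as the $j$th letter of $\vec{s}$ acts on a permutation.

\subsection{The Permutations $X$ and $Y$}

Write $\vec{s} = s_{i_1} \cdots s_{i_\ell}$.
We build a totally ordered set $E$ one element at a time, together with $n$-element subsets $E_0, \ldots, E_\ell$.
Start from any totally ordered set $E_0$ of size $n$.
Given $E_{j - 1} = \{e_1 < \cdots < e_n\}$, put $i = i_j$, insert a new element $f_j$ into $E$ immediately below $e_i$, and set
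\[
g_j = e_{i + 1},
\qquad
E_j = (E_{j - 1} \setminus \{g_j\}) \cup \{f_j\}.
\]
At the end, identify $E$ with $\{1, \ldots, n + \ell\}$ by its order.

For $w \in S_n$, let $w \cdot E_j$ be the sequence whose $w(k)$th entry is the $k$th smallest element of $E_j$.
Each of the sequences
\[
X = (x \cdot E_0,\, f_1, \ldots, f_\ell),
\qquad
Y = (g_1, \ldots, g_\ell,\, y \cdot E_\ell)
\]
lists every element of $E$ once, so it defines an element of $S_{n + \ell}$.

\begin{proof}[Proof of Theorem \ref{thm:rotation}]
In a run of $\vec{\gamma}$ from $X$ to $Y$, the $j$th carrier starts with $f_j$ and ends with $g_j$.
By induction, the rows hold $w_j \cdot E_j$ after the $j$th sweep, for some $w_j \in S_n$.
Moreover, $w_0 = x$ and $w_\ell = y$.

Fix $j$, and write $w = w_{j - 1}$ and $i = i_j$ and $E_{j - 1} = \{e_1 < \cdots < e_n\}$.
The entry of the carrier strictly increases at each bounce, and the only element of $E_{j - 1}$ strictly between $f_j$ and $g_j = e_{i + 1}$ is $e_i$.
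So the $j$th sweep has at most two possible runs.
\begin{enumerate}
\item The carrier bounces once, at row $w(i + 1)$, exchanging $f_j$ for $e_{i + 1}$.
This is always possible.
Afterward, rows $w(i + 1)$ and $w(i)$ hold the $i$th and $(i + 1)$th smallest entries, so $w_j = ws_i$.

\item The carrier bounces twice: first at row $w(i)$, exchanging $f_j$ for $e_i$, then at row $w(i + 1)$, exchanging $e_i$ for $e_{i + 1}$.
As it meets the rows in decreasing order, this is possible exactly when $w(i) > w(i + 1)$.
Afterward, $w_j = w$.
\end{enumerate}
These cases are the pass and the bounce of $s_i$ on $w$.
We obtain a bijection between runs of $\vec{\gamma}$ from $X$ to $Y$ and runs of $\vec{s}$ from $x$ to $y$, under which the former have exactly $\ell$ more bounces.
Now apply \eqref{eq:runs}.
\end{proof}

\begin{ex}
Take $n = 2$ and $\vec{s} = s_1s_1$ and $x = y = e$.
Then $X = 3421$ and $Y = 4312$ and $\vec{\gamma} = s_2s_1s_3s_2$.
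The only run from $X$ to $Y$ is bounce, pass, pass, bounce.
So $[T_Y]T_XT_{\gamma_{2, 2}} = z^2$, in agreement with $\tau(T_{s_1}^2) = 1$.
\end{ex}

\subsection{Proof of Corollary \ref{cor:flags}}

Both problems lie in NP, with runs as certificates.
For hardness, apply Theorem \ref{thm:rotation} to the word $\vec{w}_F$, of length $\ell$, with $x = y = e$.
By \eqref{eq:dual},
\[
\tau(T_XT_{\gamma_{n, \ell}}T_{Y^{-1}}) = [T_Y]\, T_XT_{\gamma_{n, \ell}} = z^\ell\, \tau(T_{\vec{w}_F}).
\]
The right-hand side is nonzero if and only if $F$ is satisfiable.
This proves the first statement, and Proposition \ref{prop:sharp} gives the second.

\section{Legendrian Knots}\label{sec:legendrian}

\subsection{}

We deduce Corollary \ref{cor:rulings} from Theorem \ref{thm:main} and two known results.
\begin{enumerate}
\item Rutherford \cite{rutherford}: A front of a Legendrian knot $\Lambda$ has an oriented normal ruling if and only if the coefficient of $v^{\mathrm{tb}(\Lambda) + 1}$ in $P(\Lambda)$ is nonzero.
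Here, the Thurston--Bennequin number $\mathrm{tb}(\Lambda)$ is the writhe of the front minus its number of right cusps.

\item K\'alm\'an \cite{kalman_twist}: For any $n$-strand braid $\beta$, the coefficient of $v^0$ in $\mu_n(\beta)$ is $(-1)^{n - 1}$ times the coefficient of $v^{2n - 2}$ in $\mu_n(\beta\Delta^2)$, where $\Delta^2$ is the full twist.
\end{enumerate}

\subsection{Proof of Corollary \ref{cor:rulings}}

A ruling is determined by its set of switches and can be checked in polynomial time, so the problem lies in NP.

Given $F$, let $\beta$ be the positive braid of $\vec{w}_F$, with $n$ strands and $\ell$ crossings.
Take $n$ small vertical translates of the two-cusp front of the unknot, all oriented alike, and insert $\beta$ along their $n$ upper arcs.
The result is a front with $\ell$ positive crossings, $n(n - 1)$ negative crossings, and $n$ right cusps.
It presents a Legendrian $\Lambda_F$ whose smooth type is the closure of $\beta\Delta^{-2}$.
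This is a knot, because $\Delta^2$ is a pure braid.

We have $\mathrm{tb}(\Lambda_F) = \ell - n^2$, and by \S\ref{subsec:markov},
\[
P(\Lambda_F) = v^{\ell - n^2 + 1}\, \mu_n(\beta\Delta^{-2}).
\]
By K\'alm\'an's theorem and \eqref{eq:top}, the coefficient of $v^{\mathrm{tb}(\Lambda_F) + 1}$ in this polynomial is $z^{1 - n}\tau(T_{\vec{w}_F})$.
By Rutherford's theorem, the front has an oriented normal ruling if and only if $F$ is satisfiable.

\end{document}
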